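\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\koniec}{\begin{flushright}$\Box$\end{flushright}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\scri}{\mathcal{I}^{+}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\def\p{\partial}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{Global conformal Gaussian coordinates on the Kerr space--time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
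Conformal Gaussian coordinates are built from a congruence of conformal geodesics, and break down at its caustics. We show that on every Kerr black hole with $|a|<m$ they exist globally to the future of a space--like slice. A single congruence orthogonal to the slice covers the exterior, the event horizon, the interior down to any prescribed radius above that of the Cauchy horizon, and the whole of future null infinity. The proof deforms the outgoing principal null congruence, which is singled out by an identity for Jacobi fields near the horizon.
\end{abstract}
\maketitle

\section{Introduction}
The time--like geodesics which leave a space--like hypersurface orthogonally define Gaussian coordinates. These last until the Jacobi fields of the congruence become linearly dependent, and a caustic forms. They are of limited use in the global problems of General Relativity, as gravity focuses geodesics, and as time--like geodesics do not reach null infinity.

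Conformal geodesics \cite{BE, FS} satisfy an equation of third order, so their initial acceleration can be chosen to resist the focusing, and they can pass through the conformal boundary. In the resulting {\em conformal Gaussian coordinates} the conformal Einstein equations become a symmetric hyperbolic system, and the location of null infinity is known from the initial data \cite{F95, F98, VK}. The value of this gauge depends on the global behaviour of conformal geodesics, which, together with their Jacobi fields, also motivated the variational approach of Dunajski and Kry\'nski \cite{DK}. One possible pathology, spiralling, has been found by Kami\'nski \cite{Kam}. It does not affect time--like curves in vacuum, whose acceleration has constant norm. There the main question is whether a congruence can cover a black hole space--time without forming caustics.

Friedrich \cite{F03} proved that this is possible for the Schwarzschild--Kruskal solution. His analysis has been extended to include a cosmological constant \cite{GGV} and, for a modified class of curves, an electric charge \cite{LV}. All these results use spherical symmetry to reduce the equations to quadratures. Without it the gauge has been constructed near space--like infinity of stationary solutions \cite{AV}, and explored numerically for the Kerr metric \cite{Zen}. We know of no global existence theorem for any rotating black hole. The equations are not known to be integrable, even for general curves in the Schwarzschild metric \cite{Tod}. Nor does continuity settle the case of slow rotation: the curves which escape are separated from those which fall in by curves which stay near the black hole for ever, so the Jacobi fields must be controlled for an infinite time.

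In this paper we construct global conformal Gaussian coordinates to the future of a slice of the Kerr space--time, for the whole range $|a|<m$. Conformal geodesics of large acceleration are close to null geodesics, and the outgoing principal null congruence has no caustics. If this congruence is made time--like, then the separating curves hover just above the horizon. Their Jacobi fields have three growing modes with almost equal rates, and the congruence must follow one particular mode for all time. We shall show that the Weyl curvature separates one rate from the other two, and that the corresponding mode is, in the limit, exactly that of the principal null congruence.

The equations and the notation are set out in \S\ref{seq}, and the limit of large acceleration in \S\ref{snull}. In \S\ref{smain} we state the main result (Theorem \ref{mainth}), and reduce it to a statement about curves starting near the horizon. This statement is proved in \S\ref{shor}. In \S\ref{sstat} we show that there is also a global congruence invariant under the Killing vectors.

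\section{Conformal geodesic equations}
\label{seq}
Let $g=\pr{\cdot}{\cdot}$ be a metric of signature $(-+++)$ on $M$, with Schouten tensor $P$ and curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. A conformal geodesic is a parametrised curve $x$, together with a one--form $\beta$ along it, such that \cite{FS, Tod}
\be
\label{cg}
\nabla_{\dot x}\dot x=-2\beta(\dot x)\dot x+|\dot x|^2\beta^\sharp,\qquad
\nabla_{\dot x}\beta=\beta(\dot x)\beta-\tfrac12|\beta|^2\dot x^\flat+P(\dot x,\cdot).
\ee
The pair $(x,\beta-\Omega^{-1}d\Omega)$ then solves the same system for $\Omega^2g$, and the parameter is fixed up to a M\"obius transformation. The function $|\dot x|^2$ satisfies a homogeneous linear equation, so it vanishes either everywhere or nowhere. If it is non--zero, then the first equation determines $\beta$, and the second becomes the third order system of \cite{BE, DK}.

If $g$ is Ricci--flat, then a time--like conformal geodesic with proper time $s$, unit tangent $U$, and acceleration $A=\nabla_UU$ satisfies
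\be
\label{ua}
\nabla_UA=\alpha^2U,\qquad \alpha\equiv|A|=\mbox{const}.
\ee
For $\alpha\neq0$ set
\be
\label{gauss}
\tau=\tanh(\alpha s/2),\qquad \Theta=\tfrac12\alpha(1-\tau^2).
\ee
Then $\tau$ is a preferred parameter, and it is the proper time of $\Theta^2g$. Consider a congruence which starts orthogonally from a hypersurface $S$ at $s=0$. The conformal Gaussian coordinates of a point are $\tau$ and the initial point $p\in S$ of the curve through it.

\subsection{The Kerr metric}
We refer to \cite{ON} for the following facts. In the ingoing coordinates
\[
g=-\frac{\Delta}{\Sigma}(dv-a\sin^2\theta\, d\phi)^2+2dr(dv-a\sin^2\theta\, d\phi)+\Sigma\, d\theta^2
+\frac{\sin^2\theta}{\Sigma}\big(a\,dv-(r^2+a^2)d\phi\big)^2,
\]
where $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2mr+a^2$. We assume that $|a|<m$, so that $\Delta$ has roots $r_-<r_+$. The event horizon $\HH=\{r=r_+\}$ is generated by the Killing vector $\xi=\p_v+\omega_+\p_\phi$, where $\omega_+=a/(r_+^2+a^2)$, and $\nabla_\xi\xi=\kappa\xi$ on $\HH$ with $\kappa>0$. The vector field
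\[
\ell=(r^2+a^2)\p_v+a\p_\phi+\tfrac12\Delta\,\p_r
\]
is null, geodesic, and a repeated principal direction of the Weyl tensor. It is parallel to $\xi$ on $\HH$. We shall rescale it whenever this is convenient.

For $r>r_+$ let $dr_*=(r^2+a^2)\Delta^{-1}dr$, $u=v-2r_*$, and $d\tilde\phi=d\phi-2a\Delta^{-1}dr$. In the coordinates $(u,\Omega=1/r,\theta,\tilde\phi)$ the metric $\hat g=\Omega^2g$ extends smoothly across future null infinity $\scri=\{\Omega=0\}\cong\R\times S^2$. It depends smoothly on $(m,a)$, including the Minkowski values $(0,0)$. The integral curves of $\ell$ are the coordinate lines of $\Omega$, and $r$ is an affine parameter on them for $g$.

Fix any $r_1\in(r_-,r_+)$. Let $h(r,\theta,\phi)$ be a smooth function on $\{r\geq r_1\}$ such that $T=v-h$ has a time--like gradient, and $h=r_*$ for large $r$. For example $h=h(r)$, where $h'$ interpolates between $1$ and $r_*'$. Set
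\[
S=\{T=0,\ r>r_1\},\qquad \D=\{T\geq0,\ r>r_1\}.
\]
Thus $S$ crosses the horizon, and is a Boyer--Lindquist slice near infinity. Its future unit normal will be denoted by $U_*$.

We follow curves to the future until they reach $r=r_1$ or $\scri$, or for ever if they do neither. A curve in a three--parameter family will be called {\em regular} if its tangent and the three Jacobi fields of the family are linearly independent at all its points. This includes an end point on $\scri$, where the system (\ref{cg}) for $\hat g$ is used. Regularity depends only on the first jet of the initial data.

\section{The limit of large acceleration}
\label{snull}
Let $\Gamma$ be the bundle of pairs $(K,N)$ of future null vectors with $\pr{K}{N}=-1$. For a real constant $\eta$ consider the flow on $\Gamma$ given by
\be
\label{KN}
x'=K+\eta N,\qquad \nabla_{x'}K=K,\qquad \nabla_{x'}N=-N,
\ee
where $'=d/dt$. If $\eta>0$, then this is equivalent to (\ref{ua}) with
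\[
U=\frac{K+\eta N}{\sqrt{2\eta}},\qquad A=\frac{K-\eta N}{2\eta},\qquad \alpha=\frac{1}{\sqrt{2\eta}},\qquad t=\alpha s.
\]
If $\eta=0$, then $x$ is a null geodesic with affine parameter $e^t$. For all $\eta$ the pair
\be
\label{pair}
\dot x=e^t(K+\eta N),\qquad\beta=N^\flat
\ee
solves (\ref{cg}) with the parameter $\tau_0=-e^{-t}$, and $\tau=(1+\tau_0)/(1-\tau_0)$. The limit $\eta\to0$ is therefore regular. The flow with $\eta=0$ preserves the submanifold
\[
\YY=\{(x,K,N)\in\Gamma:\ K \mbox{ is parallel to } \ell\}.
\]

As an elementary example, take the curves in Minkowski space which start from rest at radius $r_0$, with outward radial acceleration $1/\rho(r_0)$. They are the hyperbolae
\be
\label{mink}
r=r_0-\rho+\sqrt{\rho^2+T^2},\qquad u=T-r=\rho-r_0+\rho\tau_0,
\ee
and $1/r$ is a smooth function of $\tau_0$ with a simple zero at $\tau_0=0$. If $0\leq\rho'<1$, then $\p r/\p r_0\geq1-\rho'$ at fixed $T$, and $\p u/\p r_0=\rho'-1$ on $\scri$. These curves are therefore regular, and cross $\scri$ transversally.

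The next two lemmas deal with those curves in the Kerr space--time which keep away from the horizon. Both remain true, with the same proofs, for a sequence of Kerr metrics whose parameters tend to $(0,0)$.

\begin{lemma}
\label{persist}
Let $(z_i,\eta_i)\in\Gamma\times(0,\infty)$ converge to $(z,0)$, where $z\in\YY$, $r(z)>r_1$ and $r(z)\neq r_+$. Let $E_i$ be three--dimensional spaces of variations of $(z_i,\eta_i)$, which converge to a subspace $E\subset T_z\YY$ projecting to a complement of $\ell$ in $TM$. Then for large $i$ the corresponding solution of (\ref{KN}) is regular. It reaches $r=r_1$ if $r(z)<r_+$, and it crosses $\scri$ transversally at $\tau_0=0$ if $r(z)>r_+$.
\end{lemma}
\noindent{\bf Proof.}
The limiting curve, and its variations given by $E$, are integral curves of $\ell$. The limiting Jacobi fields therefore stay independent modulo $\ell$. If $r(z)<r_+$, then the curve reaches $r=r_1$ transversally in a finite time, and the claim follows from the continuous dependence on initial data.

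If $r(z)>r_+$, then we use (\ref{pair}), and the system (\ref{cg}) for $\hat g$. On the limiting curve $r$ is an affine function of $e^t$. Hence $\Omega$ is a smooth function of $\tau_0$ with a simple zero at $\tau_0=0$, and the other coordinates are constant. The one--form also extends to $\tau_0=0$. Indeed, the first equation in (\ref{cg}) gives $\beta(\dot x)$, and the second is then linear for $\beta$ modulo $\dot x^\flat$. It is also linear for the remaining component, as $\dot x$ is null. Thus the continuous dependence applies on an interval containing $\tau_0=0$ in its interior. Finally $\hat g(\dot x,\dot x)=-2\eta_i\Omega^2/\tau_0^2$ is finite and non--zero, so $\Omega$ vanishes exactly when $\tau_0$ does.
\koniec

Now consider the curves which leave $S$ with velocity $U_*$ and acceleration $e/(\sqrt2\eps)$, where $e$ is a unit vector field tangent to $S$, and $\eps$ is a positive function. Let $k$ and $\bar k$ be parallel along the curve, with initial values $(U_*+e)/\sqrt2$ and $(U_*-e)/\sqrt2$. In terms of $\lambda=\eps(e^t-1)$ the solution of (\ref{KN}) is given by
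\be
\label{layer}
\frac{dx}{d\lambda}=k+\frac{\bar k}{(1+\lambda/\eps)^{2}},\qquad K=(\eps+\lambda)k,\qquad N=\frac{\bar k}{\eps+\lambda},\qquad\eta=\eps^2.
\ee
The limiting system is obtained by omitting the term with $\bar k$ in $dx/d\lambda$.

\begin{lemma}
\label{initial}
Let $\eps\to0$ with $d\log\eps$ bounded, and let $e$ converge in $C^1$ on a compact part of the closure of $S$. Then $(x,k,\bar k)$, and their first derivatives with respect to the initial point $p$, converge to the solution of the limiting system, uniformly on compact intervals of $\lambda\geq0$ on which this solution exists. If $\eps$ is constant on $S$, and $(p,e)$ are regarded as independent variables, then all derivatives in $(p,e)$ converge. There is $\lambda_0>0$ such that for small $\eps$ there are no caustics in $0\leq\lambda\leq\lambda_0$.
\end{lemma}
\noindent{\bf Proof.}
The coefficient $(1+\lambda/\eps)^{-2}$ and its derivative with respect to $\log\eps$ are $O(\eps)$ in $L^1(0,\infty)$. The convergence follows from Gr\"onwall's inequality applied to the system and to its variational equations. For small $\lambda$ the Jacobi fields span a space close to $TS$. The tangent is $k+f\bar k$ with $0<f\leq1$, and is uniformly transverse to this space.
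\koniec

Let $e_\ell$ be the unit field tangent to $S$ for which $U_*+e_\ell$ is parallel to $\ell$. If $e\to e_\ell$ in Lemma \ref{initial}, then the data at $\lambda=\lambda_0$ approach $\YY$ as required in Lemma \ref{persist}. The two lemmas together show that the curves which start in a compact set disjoint from $\HH$ are then regular for small $\eps$.

\section{Main theorem}
\label{smain}
\begin{theo}
\label{mainth}
Let $|a|<m$, and let $r_1$, $S$ and $\D$ be as in \S\ref{seq}. There is a smooth nowhere vanishing vector field $A_*$ tangent to $S$, and equal to $2r^{-1}\mathrm{grad}\,r$ for large $r$, such that the conformal geodesics with initial velocity $U_*$ and acceleration $A_*$ have the following properties.
\begin{enumerate}
\item They form a smooth foliation of $\D$.
\item A sphere $S_0\subset S$ outside the horizon divides $S$ into an inner part $S_-$ and an outer part $S_+$. The curves from $S_-$ end on $r=r_1$, the curves from $S_+$ reach $\scri$, and the curves from $S_0$ converge exponentially to circular orbits outside the horizon.
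\item The foliation extends smoothly to $\D\cup\scri$, it is transverse to $\scri$, and the end point map $S_+\to\scri$ is a diffeomorphism.
\end{enumerate}
Thus $(\tau,p)$ are global conformal Gaussian coordinates on $\D\cup\scri$. The metric $\Theta^2g$ is smooth and non--degenerate there, and $\scri=\{\tau=1,\ p\in S_+\}$.
\end{theo}

The acceleration prescribed near infinity is the one used in \cite{F03}. The main step in the proof is the following proposition, which will be established in \S\ref{shor}.

\begin{prop}
\label{nearH}
There is a neighbourhood $\OO$ of $S\cap\HH$ in $S$, and for each small constant $\eps>0$ a smooth unit tangent field $e_\eps$ on $\OO$, such that $e_\eps\to e_\ell$ with all derivatives, and the curves leaving $\OO$ with velocity $U_*$ and acceleration $e_\eps/(\sqrt2\eps)$ are regular. They behave as in part (2) of Theorem \ref{mainth}, for a sphere $S_0$ which converges smoothly to $S\cap\HH$ as $\eps\to0$. For fixed $\eps$ the retarded time $u$ of the end point on $\scri$ tends to $+\infty$ as the initial point approaches $S_0$ from the outside.
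\end{prop}

\noindent{\bf Proof of Theorem \ref{mainth}.}
We may assume that $\OO\subset\{r<2r_+\}$. Using a fixed cut--off function, choose a unit field $e$ which equals $e_\eps$ on a smaller neighbourhood $\OO'$ of $S\cap\HH$, equals $e_\ell$ outside $\OO$, and converges to $e_\ell$ with all derivatives. Choose a smooth function $\rho(r)$ such that
\[
\rho=\sqrt2\eps\ \mbox{ for } r\leq2r_+,\qquad \rho=\frac r2\ \mbox{ for } r\geq R_\eps,\qquad \rho\leq \frac r2,\qquad 0\leq\frac{r\rho'}{\rho}\leq\frac32.
\]
Then $0\leq\rho'\leq3/4$, and necessarily $R_\eps\to\infty$ as $\eps\to0$. Set $A_*=e/\rho$ for $r\leq R_\eps$, and $A_*=2r^{-1}\mathrm{grad}\,r$ for $r\geq2R_\eps$. In between interpolate linearly, with a fixed cut--off function of $r/R_\eps$.

We claim that for small $\eps$ all curves are regular, and satisfy (2). If not, then there are $\eps_i\to0$ and initial points $p_i$ for which this fails. By Proposition \ref{nearH} these points lie outside $\OO'$, and by the last paragraph of \S\ref{snull} we must have $r_i=r(p_i)\to\infty$. Translate $p_i$ to $u=0$, and rescale all lengths by $1/r_i$. The metrics, with parameters $(m/r_i,a/r_i)$, converge smoothly to the Minkowski metric, up to and across $\scri$. The slices converge to a flat slice, and the fields $e_\ell$ and $\mathrm{grad}\,r$ converge to its unit radial field. Pass to a subsequence along which the angular position of $p_i$, and the numbers $\rho(r_i)/r_i$ and $\rho'(r_i)$, converge.

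If $\rho(r_i)/r_i\to0$, then Lemmas \ref{persist} and \ref{initial} apply to the rescaled data, as $r\rho'/\rho$ is bounded. Otherwise the first jet of the rescaled data converges to that of a congruence (\ref{mink}) with $\rho'\leq3/4$, and we use the continuous dependence for the system (\ref{cg}) of $\hat g$. In both cases the curve from $p_i$ is regular and reaches $\scri$ for large $i$. This contradiction proves the claim, and we now fix a small $\eps$.

Let $\Psi(p,T)$ be the point at time $T$ on the curve from $p$, defined as long as the curve remains in $\D$. By regularity $\Psi$ is a local diffeomorphism into $\D$. It is also proper. Indeed, suppose that $\Psi(p_i,T_i)$ converges in $\D$. Then $T_i$ converges, and $r(p_i)$ is bounded above, as $|dr/dT|$ is bounded on causal curves. Since $r$ decreases along future time--like curves in $\{r<r_+\}$, these segments stay at a positive distance from $r=r_1$. Thus a subsequence of $(p_i,T_i)$ converges in the domain of $\Psi$. Therefore $\Psi$ is a covering of $\D$. It has one sheet over $S$, so it is a diffeomorphism, which proves (1).

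The end point map $S_+\to\scri$ is a local diffeomorphism by regularity and transversality. The retarded time of the end point tends to $+\infty$ as $p\to S_0$, by Proposition \ref{nearH}. As $r(p)\to\infty$ it equals $-(\frac12+o(1))r(p)$, by the rescaling argument and (\ref{mink}) with $\rho=r/2$. The map is thus a proper local diffeomorphism from a connected manifold to $\R\times S^2$, and so it is a diffeomorphism. Together with (1) and the regularity at $\scri$ this gives (3). Finally $\hat g(\p_\tau,\p_\tau)=-\Omega^2/\Theta^2$ is smooth and non--zero up to $\scri$, so $\Theta^2g$ is a smooth positive multiple of $\hat g$ there.
\koniec

\section{Jacobi fields near the horizon}
\label{shor}
For a pair of null vectors $(K,N)$ we write $\perp$ for the orthogonal projection onto the plane orthogonal to both, and $J$ for the rotation of this oriented plane by a right angle. On $\HH$ we have $\xi^\flat\wedge d\xi^\flat=0$. Hence the endomorphism $\nabla\xi$ is a pure boost there: it has null eigenvectors with eigenvalues $\pm\kappa$, the first of which is $\xi$, and it vanishes on the plane orthogonal to them. In particular $(\nabla_X\ell)^\perp=0$ for $X$ tangent to $\HH$.

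\subsection{Circular orbits}
We first find the curves which hover above the horizon. They are the non--rotating stationary observers studied in \cite{Sem, Page}, but we need them as a family which is smooth through $\eta=0$.

\begin{lemma}
\label{circ}
For small $|\eta|$ there is a smooth family of submanifolds $\ZZ_\eta\subset\Gamma$, invariant under $\p_v$ and $\p_\phi$, with the following properties. Each projects diffeomorphically onto a hypersurface $r=r_++O(\eta)$, which lies outside $\HH$ if $\eta>0$. For $(x,K,N)\in\ZZ_\eta$ there is a constant combination $\zeta$ of $\p_v$ and $\p_\phi$, depending smoothly on this point and on $\eta$, such that at $x$
\be
\label{zeta}
\zeta=K+\eta N,\qquad\nabla_K\zeta=K,\qquad\nabla_N\zeta=-N.
\ee
The orbit of $\zeta$ through $(x,K,N)$ solves (\ref{KN}). If $\eta=0$, then $x\in\HH$ and $\zeta=\xi/\kappa$.
\end{lemma}
\noindent{\bf Proof.}
Let $\xi_\omega=\p_v+\omega\p_\phi$. For $(r,\omega)$ near $(r_+,\omega_+)$ the endomorphism $F=\nabla\xi_\omega$ has simple eigenvalues $\pm\tilde\kappa$ near $\pm\kappa$, with null eigenvectors. Let $\Pi$ be the projection onto the space--like plane orthogonal to them. We need to solve $\Pi\xi_\omega=0$.

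At a point with $r>r_+$, off the axis, there is an isometry which fixes the point and reverses the Boyer--Lindquist time and azimuth. It sends $F$ to $-F$, so it commutes with $\Pi$. Therefore $\Pi$ preserves its $(-1)$--eigenspace, which is the time--like plane spanned by $\p_v$ and $\p_\phi$. This plane meets the image of $\Pi$ in at most a line, so $\Pi\xi_\omega\wedge\Pi\p_\phi=0$. By analyticity this identity holds on both sides of $\HH$. The section $\Pi\p_\phi$ vanishes only on the axis, and it does so transversally. Hence $\Pi\xi_\omega=G\,\Pi\p_\phi$ for a smooth function $G$.

At $(r_+,\omega_+)$ we have $G=0$ and $\Pi F=0$. The $\omega$--derivative of the eigenvector $\xi$ has no component in the image of $\Pi$, because $\Pi\nabla_\xi\p_\phi=\Pi\nabla_{\p_\phi}\xi=0$. It follows that $\p_\omega G=1$ there, and $G=0$ can be solved for $\omega=\omega(r,\theta)$. Put $\zeta=\xi_\omega/\tilde\kappa$. It lies in the span of the two eigenvectors, which gives (\ref{zeta}) with $\eta=-|\zeta|^2/2$. On $\HH$ we have $\pr{\xi}{\p_\phi}=0$, so $\eta=0$ and $d\eta=\xi^\flat/\kappa$ there. Thus $\p_r\eta>0$, and we can solve for $r$ in terms of $\eta$. If $K$ and $N$ are Lie--dragged by $\zeta$, then $\nabla_\zeta K=\nabla_K\zeta$ and $\nabla_\zeta N=\nabla_N\zeta$, which gives (\ref{KN}).
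\koniec

Let $N$ be any null vector with $\pr{\ell}{N}=-1$, and let $w$ be orthogonal to $\ell$ and $N$. As $\ell$ is a repeated principal direction, all components of $R$ of positive boost weight vanish, and $R(\ell,X)\ell$ is parallel to $\ell$ for all $X$. The components of weight zero are
\be
\label{psi}
(R(N,w)\ell)^\perp=\psi w,\qquad R(\ell,N)\ell=2\psi_1\ell,\qquad (R(\ell,N)w)^\perp=-2\psi_2Jw,
\ee
where $\psi=\psi_1+\psi_2J$. Here the form of $\psi$ and the second formula follow from the vanishing of the Ricci tensor, and the third formula from the first Bianchi identity. Up to a sign and complex conjugation $\psi$ is the Newman--Penrose scalar $\Psi_2$, so $|\psi|=m\Sigma^{-3/2}\neq0$.

At a point of $\ZZ_\eta$ scale $\ell$ so that $\pr{\ell}{N}=-1$. Define $\nu=(\nabla_N\ell)^\perp$, and define $\mu$ by $\nabla_w\zeta=\mu Jw$ for $w$ orthogonal to $K$ and $N$.

\begin{lemma}
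\label{first}
On $\ZZ_\eta$ we have $K=\ell+\eta\nu+O(\eta^2)$ and $\mu=-2\eta\psi_2+O(\eta^2)$.
\end{lemma}
\noindent{\bf Proof.}
At $\eta=0$ we have $K=\ell$ and $\mu=0$. Take a smooth path in the family $\ZZ_\eta$. Let $Y$ be its velocity in $M$ at $\eta=0$, let $K_1$ be the covariant derivative of $K$ along it, and let the Killing vector $\zeta_1$ be the derivative of $\zeta$. By the Killing identity, the derivative of the endomorphism $\nabla\zeta$ is $\nabla\zeta_1+R(Y,K)$. Differentiating the first two equations in (\ref{zeta}) gives
\[
\zeta_1+\nabla_Y\zeta=K_1+N,\qquad \nabla_K\zeta_1+R(Y,K)K+\nabla_{K_1}\zeta=K_1.
\]
In the second equation $\nabla_K\zeta_1=\nabla_{\zeta_1}\zeta$, so no term on the left has a $\perp$ component. Thus $K_1^\perp=0$. The $\perp$ component of the first equation now gives $\zeta_1^\perp=0$. Hence $\zeta_1$ is a multiple of $\xi$ off the axis, and by continuity also on it. The inner product of the first equation with $K$ gives $\pr{Y}{K}=1$, so $Y+N$ is tangent to $\HH$.

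The derivative of $K-\ell$ is orthogonal to $K$ and $N$, and equals $K_1^\perp-(\nabla_Y\ell)^\perp=\nu$. The derivative of $\mu J$ is the $\perp$ block of $\nabla\zeta_1+R(Y,K)$. This is the $\perp$ block of $R(K,N)$, which is $-2\psi_2J$.
\koniec

\subsection{The growing modes}
Write a variation of a solution of (\ref{KN}), with $\eta$ fixed, as
\[
V=f_+K+f_-N+w,\qquad\nabla_VK=cK+w_+,\qquad\nabla_VN=-cN+w_-,
\]
where $w$ and $w_\pm$ are orthogonal to $K$ and $N$. Differentiating (\ref{KN}) gives the Jacobi equations
\be
\label{jac}
\begin{aligned}
f_+'&=-f_++c, &\qquad \nabla_{x'}w&=w_++\eta w_-,\\
f_-'&=f_--\eta c, & \nabla_{x'}w_+&=w_++(R(x',V)K)^\perp,\\
c'&=-\pr{R(x',V)K}{N}, & \nabla_{x'}w_-&=-w_-+(R(x',V)N)^\perp.
\end{aligned}
\ee
Along an orbit in $\ZZ_\eta$ we use a frame which is Lie--dragged by $\zeta$. Then $\nabla_{x'}=d/dt+\mu J$ on the $\perp$ plane, and (\ref{jac}) has constant coefficients. For $\eta=0$ it reduces to
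\be
\label{jac0}
f_-'=f_-,\quad w_+'=w_+,\quad w'=w_+,\quad c'=2\psi_1f_-,\quad f_+'=-f_++c,\quad w_-'=-w_-+\dots,
\ee
where the omitted terms are linear in $f_-$ and $w$. This system is diagonalisable, with eigenvalues $1$, $0$ and $-1$, each of multiplicity three. The modes with eigenvalue $0$ are tangent to $\ZZ_0$. The tangent space to $\YY$ is given by $w_+=(\nabla_V\ell)^\perp=\nu f_-$.

For small $\eta$ let $E^u_\eta$ be the sum of the generalised eigenspaces with eigenvalues near $1$. We use $(f_-,w_+)$ as coordinates on it. The construction rests on the next proposition.

\begin{prop}
\label{key}
Up to terms of order $\eta^2$, the Jacobi equations on $E^u_\eta$ are
\be
\label{split}
f_-'=(1-2\eta\psi_1)f_-,\qquad (w_+-\nu f_-)'=(1-2\eta\psi_1+3\eta\psi)(w_+-\nu f_-).
\ee
Consequently $E^u_\eta$ contains a real eigenline $\LL_\eta$, which is invariant under the Killing vectors, depends smoothly on $\eta$ and on the point of $\ZZ_\eta$, and for $\eta=0$ is the line tangent to $\YY$.
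\end{prop}
\noindent{\bf Proof.}
We have $x'\wedge V=(f_--\eta f_+)K\wedge N+K\wedge w+\eta N\wedge w$. By Lemma \ref{first}, the $\perp$ projection of $\ell$ relative to $(K,N)$ is $-\eta\nu+O(\eta^2)$. Using (\ref{psi}) we find, up to $O(\eta^2)$,
\begin{align*}
(R(K,N)K)^\perp&=\big(2\psi_1\ell+\eta R(\ell,N)\nu+\eta R(\nu,N)\ell\big)^\perp\\
&=\eta(-2\psi_1-2\psi_2J-\psi)\nu=-3\eta\psi\nu.
\end{align*}
Moreover $(R(K,w)K)^\perp=O(\eta^2)$, because its terms of order zero and one involve only components of positive boost weight. Finally $(R(N,w)K)^\perp=\psi w+O(\eta)$. With the value of $\mu$ from Lemma \ref{first} this gives
\[
f_-'=f_--\eta c,\qquad w_+'=w_++\eta\big(2\psi_2Jw_+-3\psi\nu f_-+\psi w\big)+O(\eta^2).
\]
On $E^u_0$ we have $c=2\psi_1f_-$ and $w=w_+$, by (\ref{jac0}). On $E^u_\eta$ these relations hold up to $O(\eta)$. Substituting them, and using $\psi+2\psi_2J=3\psi-2\psi_1$, gives (\ref{split}).

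Let $\mathcal{A}_\eta$ be the matrix of the system on $E^u_\eta$. Then $(\mathcal{A}_\eta-\mathrm{Id})/\eta$ is smooth through $\eta=0$, where its eigenvalues are $-2\psi_1$ and $-2\psi_1+3(\psi_1\pm i\psi_2)$. As $\psi\neq0$, the first of them is simple. Its eigenline $w_+=\nu f_-$ therefore continues smoothly to small $\eta$.
\koniec

For the Schwarzschild metric $\psi_1<0$, so the mode $\LL_\eta$ grows fastest and attracts the nearby lines. If $|a|>\sqrt3m/2$, then $\psi_1$ changes sign on $\HH$, and $\LL_\eta$ is repelling near the poles. We shall therefore place the initial data exactly on this mode.

\subsection{Invariant manifolds}
Let $\PP$ be the quotient of $\Gamma$ by the flow of $\xi$, identified with any hypersurface $v=\mbox{const}$. We keep the names $\YY$ and $\ZZ_\eta$ for the quotients, so that $\ZZ_\eta$ is now a sphere. Where $dv(K+\eta N)>0$ we use $\kappa v$ as time, and (\ref{KN}) becomes a vector field $X_\eta$ on $\PP$ which commutes with $\p_\phi$. By Lemma \ref{circ}, each $z\in\ZZ_\eta$ is a zero of $X_\eta-\varpi(z)\p_\phi$, where $\varpi=(\omega-\omega_+)/\kappa$. The linearisation at this zero is $1+O(\eta)$ times the system (\ref{jac}), taken modulo the solution tangent to the curve.

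We shall use the strong stable manifold theorem with parameters \cite{HPS}. Suppose that a smooth family of vector fields has a smooth family of zeros, and that the real parts of the eigenvalues avoid $[-\frac34,-\frac14]$. Then the local orbits which approach the zero as $O(e^{-t/2})$ form a smooth manifold. It is tangent to the spectral subspace with real parts below $-\frac34$, and depends smoothly on the parameters.

Apply this to $X_\eta-\varpi(z)\p_\phi$ with parameters $(z,\eta)$, and take the union over $z\in\ZZ_\eta$. The result is a smooth family of five--dimensional manifolds $\WW_\eta\supset\ZZ_\eta$. Each is invariant under rotations, so $X_\eta$ is tangent to it, and its orbits converge exponentially to circular orbits. The set $\{r=r_+\}\cap\YY$ is invariant under $X_0$ and contains all the decaying modes of (\ref{jac0}), so it coincides with $\WW_0$ near $\ZZ_0$. Every orbit of $X_0$ in this set converges to $\ZZ_0$. Indeed, if $K=f\xi$, then $df/dt=f-\kappa f^2$, and the parallel transport along a generator differs from the Lie transport by the boost $\exp(-v\nabla\xi)$, which takes the direction of $N$ towards the second null eigenvector.

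The normal space of $\WW_\eta$ at $z\in\ZZ_\eta$ is $E^u_\eta$, and the linearised flow acts on the projectivised normal bundle of $\WW_\eta$. The line $\LL_\eta(z)$ is a zero of the lift of $X_\eta-\varpi(z)\p_\phi$ to this bundle, and the two eigenvalues along the fibre are $O(\eta)$. Its strong stable manifold is thus three--dimensional, and projects diffeomorphically onto that of $z$. Taking the union over $z$ extends $\LL_\eta$ to a smooth invariant field of normal lines along $\WW_\eta$, depending smoothly on $\eta$. By uniqueness $\LL_0=T\YY/T\WW_0$.

We now introduce coordinates $(q,b,y,n)$ near $\ZZ_0$. For $\eta=0$ let $q\in S^2$ be the point with angles $(\theta,\phi-\omega_+v)$, let $b=r-r_+$, let $y$ be a defining function for $\YY$, and let $n$ be the remaining three coordinates, vanishing on $\ZZ_0$. The coordinates $y$ and $n$ take values in vector bundles over $S^2$, and we differentiate them using metric connections. For small $\eta$ subtract from $b$ a function of $(q,n)$, and from $y$ a function of $(q,n)$ and a multiple of $b$, all of order $\eta$, so that
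\[
\WW_\eta=\{b=y=0\},\qquad\LL_\eta=\{dy=0\}.
\]
The invariance of $\WW_\eta$ and $\LL_\eta$ means that along $X_\eta$
\be
\label{normal}
b'=A_1b+A_2y,\qquad y'=A_3y+Bb^2,
\ee
with smooth coefficients, where from now on $'$ is the derivative with respect to $\kappa v$. The function $B$ vanishes for $\eta=0$, as $\YY$ is then invariant.

By (\ref{jac0}), the linearisation of $X_0$ on $\ZZ_0$ is $\mathrm{diag}(0,1,1,-1)$, apart from terms linear in $(b,y)$ in the equations for $q$ and $n$. These terms become as small as we like if $b$ and $y$ are multiplied by a large constant. Set $\gamma=1/20$. We can thus arrange that the following hold on $\UU=\{|b|,|y|,|n|\leq b_0\}$, for small $b_0$ and small $\eta\geq0$.
\begin{itemize}
\item The derivative of $X_\eta$ is within $\gamma$ of $\mathrm{diag}(0,1,1,-1)$, where we use the norm $|\delta z|=|\delta q|+|\delta b|+|\delta y|+|\delta n|$. The coefficients $A_1-1$, $A_2$ and $A_3-1$ have norm at most $\gamma$.
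\item The first derivatives of the $A_j$ are bounded by a constant $C\geq1$ independent of $b_0$, and the $C^1$ norm of $B$ is at most $C\eta$.
\item $\Lambda b_0\leq1$, where $\Lambda=6C/\gamma$, and $r>r_1$ on $\UU$.
\end{itemize}
The next result is a version of the inclination lemma \cite{PM} which does not need a gap between the rates of $b$ and $y$. We write $M_1=|\delta q|+|\delta b|$.

\begin{lemma}
\label{cone}
Let $\eta$ be small, and let an orbit of $X_\eta$ start in $\UU$ with $y=0$. Let a non--zero solution $\delta z$ of the variational equation start with $\delta y=0$ and $|\delta n|\leq M_1$. Then either the orbit lies in $\WW_\eta$, or $b$ keeps its sign and the orbit leaves $\UU$ through $|b|=b_0$. While the orbit is in $\UU$,
\be
\label{est}
|y|\leq C_1\eta,\qquad|\delta y|\leq C_1\eta M_1,\qquad|\delta n|\leq M_1,
\ee
where $C_1$ does not depend on the orbit or on $\eta$.
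\end{lemma}
\noindent{\bf Proof.}
The orbit cannot leave through $|n|=b_0$, where $|n|'\leq-(1-3\gamma)b_0+O(\eta)<0$. As long as $|\delta y|\leq M_1$ and $|\delta n|\leq M_1$ we have $|\delta z|\leq3M_1$, so that
\[
M_1'\geq-6\gamma M_1,\qquad|\delta n|'\leq-|\delta n|+3\gamma M_1.
\]
Hence $M_1$ does not vanish, and the inequality $|\delta n|\leq M_1$ cannot be the first to fail. If $b=0$ initially, then $b$, $y$ and $\delta y$ vanish identically by (\ref{normal}), and the proof is complete.

Otherwise set $M_2=|\delta b|+\Lambda|b||\delta q|$, and note that $\Lambda|b|M_1\leq M_2\leq M_1$. Consider a time interval on which $|y|\leq b^2$ and $|\delta y|\leq|b|M_2$, as is the case initially. Then (\ref{normal}) gives
\[
|b|'\geq(1-2\gamma)|b|,\qquad \Big(\frac{|y|}{b^2}\Big)'\leq-(1-5\gamma)\frac{|y|}{b^2}+C\eta,
\]
so that $|y|\leq2C\eta b^2$. The variational equations give
\begin{align*}
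|\delta b|'&\geq(1-\gamma)|\delta b|-\gamma|\delta y|-6C|b|M_1\geq|\delta b|-3\gamma M_2,\\
(\Lambda|b||\delta q|)'&\geq(1-2\gamma)\Lambda|b||\delta q|-3\gamma\Lambda|b|M_1\geq\Lambda|b||\delta q|-5\gamma M_2.
\end{align*}
Therefore $(|b|M_2)'\geq(2-10\gamma)|b|M_2=\frac32|b|M_2$. On the other hand
\[
|\delta y|'\leq(1+\gamma)|\delta y|+C_2\big(|y||\delta z|+\eta|b||\delta b|+\eta b^2|\delta z|\big)\leq(1+\gamma)|\delta y|+C_3\eta|b|M_2,
\]
where the term $|y||\delta z|$ includes the curvature of the connection used for $y$. The ratio $Q=|\delta y|/(|b|M_2)$ thus satisfies $Q'\leq-Q/3+C_3\eta$, and so $Q\leq3C_3\eta$. For small $\eta$ both assumed inequalities have been improved, so they hold until the orbit leaves $\UU$. This happens through $|b|=b_0$, as $|b|$ grows exponentially, and (\ref{est}) follows.
\koniec

\subsection{Proof of Proposition \ref{nearH}}
First take the limiting system of (\ref{layer}) with $e=e_\ell$. The curves from $S\cap\HH$ converge to $\ZZ_0$. Their variations within the congruence have $\delta y=0$, and $(\delta q,\delta b)$ evolves by the flow of $\ell$, independently of $\delta n$. Once the curves are in $\UU$ we therefore have $M_1'\geq-2\gamma M_1$, and
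\[
(|\delta n|/M_1)'\leq-(1-3\gamma)|\delta n|/M_1+\gamma.
\]
We can thus fix $v_0$ such that at $v=v_0$ these curves lie in the interior of $\UU$, and all their variations satisfy $|\delta n|\leq M_1/2$.

For $p$ near $S\cap\HH$ and $e$ near $e_\ell(p)$, let $z_\eps(p,e)\in\PP$ be the state of the solution of (\ref{layer}) at $v=v_0$. By Lemma \ref{initial} it converges with all derivatives as $\eps\to0$. The limit satisfies $y(z_0(p,e_\ell))=0$. The derivative of $y(z_0(p,e))$ with respect to $e$ is invertible on $\HH$, since for such variations (\ref{jac}) gives $f_-=0$ and $\nabla_{x'}w_+=w_+$ along a generator. By the implicit function theorem the equation
\[
y(z_\eps(p,e))=0,\qquad\eta=\eps^2,
\]
has a smooth solution $e=e_\eps(p)$ on a fixed neighbourhood $\OO$ of $S\cap\HH$, and $e_\eps\to e_\ell$ with all derivatives. The function $b(z_\eps(p,e_\eps(p)))$ converges to one which has a simple zero on $S\cap\HH$, and is positive outside it. Let $S_0$ be its zero set.

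If $\OO$ and $\eps$ are small, then there are no caustics before $v=v_0$, by Lemma \ref{initial}. At $v=v_0$ all curves of the congruence and all their variations satisfy the assumptions of Lemma \ref{cone}. Now $b$ differs from a constant multiple of $r-r_+$ by $O(\eta)$ in $C^1$. Hence (\ref{est}) shows that $(\delta r,\delta q)\neq0$ for every non--zero variation at constant $v$. The curves are transverse to $v=\mbox{const}$, so there are no caustics in $\UU$.

The curves from $S_0$ lie in $\WW_\eta$, so they converge to circular orbits. These orbits are outside the horizon, and therefore so is $S_0$. The other curves leave $\UU$ through $b=\pm b_0$. Modulo the flow of $\xi$, their exit states and the spaces of their variations range over a compact set. By (\ref{est}), every limit of these as $\eps\to0$ satisfies the assumptions of Lemma \ref{persist}. For small $\eps$ all these curves are therefore regular, and reach $\scri$ or $r=r_1$ according to the sign of $b$.

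The same argument applies to all states with $b=b_0$, $|y|\leq C_1\eta$ and $|n|\leq b_0$. By compactness, the retarded time of the end point on $\scri$ differs from the value of $v$ at the exit by a bounded amount. The latter tends to $+\infty$ as the initial point approaches $S_0$.
\koniec

\section{A stationary congruence}
\label{sstat}
If we give up the orthogonality to a slice, then the congruence can share the continuous symmetries of the metric.

\begin{prop}
Let $|a|<m$ and $r_-<r_1<r_+$. For every sufficiently large $\alpha$ the region $\{r>r_1\}\cup\scri$ has a smooth foliation by time--like conformal geodesics with $|A|=\alpha$, which is transverse to $\scri$ and invariant under $\p_v$ and $\p_\phi$.
\end{prop}
\noindent{\bf Proof.}
Choose the coordinates of \S\ref{shor} equivariantly with respect to rotations, and substitute $y=b\tilde y$ in (\ref{normal}). This gives the smooth system
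\[
b'=(A_1+A_2\tilde y)b,\qquad\tilde y'=(A_3-A_1-A_2\tilde y)\tilde y+Bb.
\]
Each $z\in\ZZ_\eta$, with $\tilde y=0$, is a zero of the lift of $X_\eta-\varpi(z)\p_\phi$. It has one eigenvalue near $1$, and the others are near $0$ or $-1$. The union of the strong unstable curves of these zeros is a three--dimensional manifold, which is invariant under $X_\eta$ and rotations, and depends smoothly on $\eta$. For $\eta=0$ it lies in $\YY$, and is a graph over $(q,b)$. For small $\eta$ it is therefore a graph over a fixed neighbourhood of the horizon, with $X_\eta$ pointing out of its boundary.

Continue this manifold by the flow until $r=r_1$ or $\scri$, and lift it to $\Gamma$. By Lemma \ref{persist} its projection to the space--time is a local diffeomorphism. Modulo the flow of $\xi$ this is a local diffeomorphism from a compact connected manifold onto $\{r_1\leq r\leq\infty\}\cong[0,1]\times S^2$, which maps boundary to boundary. It is thus a covering of a simply connected space, and so a diffeomorphism.
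\koniec

\section{Conclusions}
Rotation does not obstruct the existence of global conformal Gaussian coordinates on a black hole space--time. The proof needs no first integrals. The curves which never escape are controlled by the non--vanishing of the surface gravity and of $\Psi_2$, and the remaining curves by comparison with the principal null congruence.

The result for the Schwarzschild metric in \cite{F03} covers both ends of the Kruskal extension in both directions of time, and uses explicit data. Theorem \ref{mainth} concerns the future of a slice with one end. Its data have large acceleration in a bounded region, and are determined implicitly near the horizon. We have not decided whether the data $A_*=2r^{-1}\mathrm{grad}\,r$, imposed on a whole slice, are free of caustics when $a\neq0$. The extremal case $\kappa=0$ also remains open, as does the existence of these coordinates on the space--times which only settle down to a Kerr solution.

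\end{document}
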